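\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd,bbm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\1}{\mathbbm 1}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\cU}{\mathcal U}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\veff}{\mathrm{veff}}
\newcommand{\Gm}{{\mathbb G_m}}
\newcommand{\Gmp}[1]{{\mathbb G_m^{\wedge #1}}}
\newcommand{\ul}{\underline}
\newcommand{\tH}{\widetilde H\Z}
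\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator*{\colim}{colim}

\title{A short proof of \'etale descent for Bott-inverted motivic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F42; Secondary 14F20, 55P42}

\begin{document}

\begin{abstract}
Bachmann, Elmanto and {\O}stv{\ae}r proved that inverting a Bott self map of the motivic sphere spectrum modulo $(\ell^n,\rho^m)$ imposes \'etale hyperdescent. We give a short proof which uses neither the convergence of the slice tower nor the higher slices of the sphere. It rests on a connectivity estimate for very effective spectra, uniform in the weight, which we read off from an Adams tower. The argument also shows that the self map need not be assumed good.
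\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The goal of this paper is to simplify the proof that \'etale localization of motivic spectra is, with finite coefficients, the inversion of a Bott element. The model for such statements is Thomason's theorem on algebraic $K$-theory \cite{Tho85}. The analogue for motivic cohomology is due to Levine \cite{Lev00}, and the one for algebraic cobordism to Elmanto, Levine, Spitzweck and {\O}stv{\ae}r \cite{ELSO}. The case of arbitrary motivic spectra is the main theorem of Bachmann, Elmanto and {\O}stv{\ae}r \cite{BEO}.

The hard step is the passage from motivic cohomology to the sphere. A Bott-inverted spectrum is not bounded below in the homotopy $t$-structure, so the usual Hurewicz arguments do not apply to it. In \cite{BEO} this is overcome by proving a convergence theorem for the slice tower and then inspecting all the slices of the sphere. We work instead with a notion of connectivity which is unaffected by Bott inversion.

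\subsection{Uniform connectivity}
Fix a prime $\ell$, and let $\rho\colon\Gmp{-1}\to\1$ be the map defined by the unit $-1$. Our basic estimate is the following.

\begin{theorem}[see Theorem~\ref{thm:conn}]\label{thm:conn-intro}
Let $k$ be an infinite perfect field with $1/\ell\in k$ and $\vcd_\ell(k)<\infty$. If $E\in\SH(k)$ is very effective and $F/k$ is a finitely generated field extension, then
\[
\ul\pi_{p,w}(E/(\ell,\rho))(F)=0\qquad\text{for all } w\in\Z \text{ and all } p<-\vcd_\ell(k)-\trdeg(F/k)-1.
\]
\end{theorem}

\subsection{\'Etale descent}
For $1\le m,n\le\infty$ we consider the spectrum $\1/(\ell^n,\rho^m)$, where an infinite exponent stands for completion. A \emph{$\tau$-self map} of this spectrum is one whose inversion performs \'etale localization on motivic cohomology over fields; see Definition~\ref{def:tau}.

\begin{theorem}[see \S\ref{sec:main}]\label{thm:main-intro}
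Let $S$ be a $\Z[1/\ell]$-scheme, locally of finite Krull dimension, each of whose residue fields has finite $\vcd_\ell$. Let $1\le m,n\le\infty$, and let
\[
\tau\colon\1/(\ell^n,\rho^m)\to\1/(\ell^n,\rho^m)(r)
\]
be a $\tau$-self map. Then, for any $(\ell,\rho)$-complete $E\in\SH(S)$,
\[
E/(\ell^n,\rho^m)\to E/(\ell^n,\rho^m)[\tau^{-1}]^\wedge_{\ell,\rho}
\]
is an \'etale localization in $\SH(S)^\wedge_{\ell,\rho}$.
\end{theorem}

This is \cite[Theorems 1.2 and 7.4]{BEO} with one hypothesis removed. There, unless $S$ is the spectrum of a field, $\tau$ is also required to have a factorization property called \emph{goodness}.

\subsection{Strategy}
Suppose for simplicity that $m,n<\infty$, and write $T$ for the telescope of $\tau$. We prove that $K\wedge T=0$ whenever $L_\et K=0$. Since $\tau$ is an \'etale equivalence, this gives
\[
E\wedge T\simeq L_\et E\wedge T\simeq L_\et E/(\ell^n,\rho^m),
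\]
which is the theorem.

It is enough to check the vanishing over a field, with $K$ the cofiber of a hypercover of the field itself. In that case $H\Z\wedge K\wedge T=0$ by a calculation in Galois cohomology. Hence $K\wedge T$ does not change when it is smashed with the fiber of $\1\to H\Z$. The bound in Theorem~\ref{thm:conn-intro} is independent of the weight, so it survives the inversion of $\tau$, and smashing with that fiber improves it by one. Thus $K\wedge T=0$.

To prove Theorem~\ref{thm:conn-intro} we use the Adams tower of $\tH$, the effective cover of Milnor--Witt $K$-theory. This tower converges simply by Morel's connectivity theorem. Moreover $\tH/(\ell,\rho)$ is assembled from Galois cohomology and powers of the fundamental ideal, for which the estimate is classical.

\subsection{Comparison with earlier work}
We know of no proof of the descent theorem other than the one in \cite{BEO}. The related later results of \cite[\S5]{BHop} and \cite[\S6]{BBX} also use the slice tower. Four ingredients of the original proof are absent from ours:
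\begin{enumerate}
\item the slice convergence theorem \cite[\S5]{BEO}, and with it Levine's analysis of the simplicial filtration \cite{Lev13};
\item the computation of the higher slices of the sphere \cite{RSO};
\item the compactness and smashing results for \'etale localization \cite[Proposition 7.1, Corollary 7.3]{BEO};
\item goodness, and the study of telescopes of homotopy rings used to verify it \cite[Appendix B]{BEO}.
\end{enumerate}
Convergence of the slice tower is now a by-product, and it comes with a linear bound (Corollary~\ref{cor:slice}). We quote no result of \cite{BEO}. We do share its foundations: Morel's theorems, the Milnor and Bloch--Kato conjectures, Levine's description of the zero slice, alterations, and \'etale rigidity.

Several ideas are borrowed. From \cite{BEO} we take the use of $\rho$ to handle orderable fields, the reduction to residue fields, and the argument for Lemma~\ref{lem:tau-equiv}. A weight-independent vanishing range for the effective covers of the sphere appears in the proof of \cite[Lemma 6.1]{BEO}, where it is deduced from (1) and (2). Powers of the fundamental ideal were used to prove convergence statements in \cite{HKO,Lev13}. The spectrum $\tH$ is studied in \cite{Bac17}, and completion at it in \cite{Man}. The proof of Lemma~\ref{lem:tensor} is Riou's proof of dualizability \cite[Appendix B]{LYZ}, with connectivity recorded along the way.

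\subsection{Terminology and notation}
We write $X_+$ for $\Sigma^\infty_+X$, and call $E(w)=E\wedge\Gmp{w}[-w]$ a \emph{twist} of $E$. Our $t$-structures are indexed homologically. Throughout,
\[
V=\1/(\ell,\rho).
\]
For a field $F$ we put $\vcd_\ell(F)=\cd_\ell(F(\sqrt{-1}))$. We denote by $I^j(F)$ the powers of the fundamental ideal of the Witt ring, with $I^j(F)=W(F)$ for $j\le0$.

\section{Preliminaries}

\subsection{\'Etale localization}\label{sec:etale}
A spectrum in $\SH(S)$ is \emph{\'etale local} if it satisfies \'etale hyperdescent. We denote the category of such spectra by $\SH_\et(S)$ and the localization functor by $L_\et$. We call $K$ \emph{acyclic} if $L_\et K=0$. A map is an \emph{\'etale localization} if its target is \'etale local and its cofiber is acyclic.

The acyclic spectra form the localizing subcategory generated by the twists of
\begin{equation}\label{eq:K}
\cof(|U_{\bullet+}|\to X_+),
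\end{equation}
where $X$ is a smooth $S$-scheme and $U_\bullet\to X$ is an \'etale hypercover. By Zariski descent and refinement of hypercovers \cite[\S6]{DHI}, we may take $X$ and all the $U_i$ affine. This subcategory is a tensor ideal. Consequently, smashing with a dualizable spectrum preserves \'etale local spectra and \'etale localizations.

A map $f$ of complete spectra is an \emph{\'etale localization in} $\SH(S)^\wedge_{\ell,\rho}$ if its target is \'etale local and $L_\et(\cof f)^\wedge_{\ell,\rho}=0$. A spectrum has trivial completion exactly when its smash product with $V$ vanishes, and a complete spectrum $A$ is a limit of iterated extensions of shifted twists of $A\wedge V$. Therefore
\begin{equation}\label{eq:complete}
f\text{ is an \'etale localization in }\SH(S)^\wedge_{\ell,\rho}
\iff f\wedge V\text{ is an \'etale localization in }\SH(S).
\end{equation}

We use the \emph{rigidity theorem} of \cite{Bac21a} and \cite[Theorem 3.1]{Bac21b}. It states that for any $\Z[1/\ell]$-scheme $S$, the canonical functor from $\ell$-complete hypersheaves of spectra on the small \'etale site to $\SH_\et(S)^\wedge_\ell$ is an equivalence. This functor is symmetric monoidal and commutes with pullback. Over a field, $L_\et(H\Z/\ell)(w)$ corresponds to the sheaf $\mu_\ell^{\otimes w}$ (\cite[Lecture 10]{MVW}; see also \cite[\S2]{MT}), and $\rho$ acts by cup product with the Kummer class $(-1)$.

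\subsection{Spectra over perfect fields}\label{sec:fields}
Let $k$ be a perfect field. In this context $F$ always denotes a finitely generated extension of $k$, and $t(F)$ its transcendence degree. For $A\in\SH(k)$ and $X$ smooth we put $\Gamma(X,A)=\map(X_+,A)$, and we extend this by filtered colimits to essentially smooth schemes such as $\Spec F$. The functors $\Gamma(F,-)$ preserve colimits.

Write $f_q$ for the $q$-effective cover. The category $\SH(k)^\veff$ of \emph{very effective} spectra is generated under colimits and extensions by the $X_+$ with $X$ smooth; it is closed under smash products. We recall four known results.

\begin{enumerate}
\item[(P1)] (Morel \cite{Mor04,Mor05,Mor12}.) The homotopy sheaves of a motivic spectrum are $\mathbb A^1$-invariant and unramified. In particular the functors $A\mapsto\Gamma(F,A(w))$ are jointly conservative. The category $\SH(k)_{\ge0}$, generated under colimits and extensions by the $X_+\wedge\Gmp{j}$ for $j\in\Z$, consists of those $A$ for which all $\Gamma(F,A\wedge\Gmp{j})$ are connective. The zeroth homotopy module of $\1$ is Milnor--Witt $K$-theory $\ul K^{MW}$. The Hopf map $\eta$ satisfies $\eta(2+\eta\rho)=0$, and the cokernel of $\eta$ on $\ul K^{MW}$ is Milnor $K$-theory $\ul K^M$.

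\item[(P2)] (Gersten injectivity \cite[\S5]{CHK}.) If $k$ is infinite and $X$ is a semilocalization of a smooth connected affine $k$-scheme, then $\pi_*\Gamma(X,A)\to\pi_*\Gamma(k(X),A)$ is injective.

\item[(P3)] (\cite[Proposition 4]{Bac17}.) If $A\in\SH(k)_{\ge0}$, then $f_0A$ is very effective. Hence $f_qA\in\Gmp{q}\wedge\SH(k)^\veff$ for all $q$.

\item[(P4)] (The zero slice \cite{Lev08}.) There is a cofiber sequence $f_1\1\to\1\to H\Z$. Let $\hat\Delta^p_F$ be the semilocalization of the algebraic $p$-simplex at its vertices. If $k$ is infinite and of characteristic $\ne2$, then $A$ is effective if and only if $|\Gamma(\hat\Delta^\bullet_F,A\wedge\Gmp{j})|=0$ for all $F$ and all $j\ge1$. For this formulation see \cite[Theorem 4.4]{BF}.
\end{enumerate}

The next lemma will allow us to work over infinite perfect fields.

\begin{lemma}\label{lem:points}
Let $X$ be an affine $\Z[1/\ell]$-scheme of finite dimension, and let $A\in\SH(X)$ be killed by a power of $\ell$. For $x\in X$ let $k_x$ be the perfect closure of the rational function field $\kappa(x)(z)$. If $A$ vanishes over every $k_x$, then $A=0$.
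\end{lemma}
\begin{proof}
Pullback to the residue fields is conservative \cite[Proposition B.3]{BHoy}. Passing to the perfect closure of a field is an equivalence on $\SH$ once the exponential characteristic is inverted \cite[Corollary 2.1.7]{EK}. Finally, pullback from a perfect field $k$ to $k(z)$ is conservative, because by (P1) the sections of a homotopy sheaf over $F$ inject into its sections over $F(z)$.
\end{proof}

\subsection{Virtual cohomological dimension}\label{sec:vcd}
Let $F$ be a field of characteristic $\ne\ell$. The motivic cohomology group $H^p(F,\Z/\ell(w))$ is zero for $p>w$, and it is $H^p_\et(F,\mu_\ell^{\otimes w})$ for $p\le w$ \cite{Voe11}. For $\ell=2$ there are isomorphisms of graded rings
\[
I^*(F)/I^{*+1}(F)\cong K^M_*(F)/2\cong H^*_\et(F,\Z/2)
\]
by \cite{OVV,Voe11}, and $\bigcap_jI^j(F)=0$ by \cite{AP}. If $F$ is finitely generated over $k$, then $\vcd_\ell(F)\le\vcd_\ell(k)+t(F)$ \cite[II.4.2]{Ser}. The following consequences are well known.

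\begin{lemma}\label{lem:vcd}
Let $p>\vcd_\ell(F)$.
\begin{enumerate}
\item For every discrete Galois module $P$ killed by $\ell$, cup product with $(-1)$ is a bijection $H^p_\et(F,P)\to H^{p+1}_\et(F,P\otimes\mu_\ell)$.
\item If $\ell=2$, then multiplication by $2$ is a bijection $I^p(F)\to I^{p+1}(F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $F'=F(\sqrt{-1})$. If $\ell$ is odd or $F'=F$, then $\cd_\ell(F)<p$ and all the groups vanish. Assume therefore that $\ell=2=[F':F]$.

(1) The map is the boundary map of the sequence $0\to P\to\mathrm{Ind}_{F'}^FP\to P\to0$, whose middle term has no cohomology in degrees $\ge p$.

(2) By (1), multiplication by $2=\langle1,1\rangle$ is injective on the graded pieces of the separated filtration $\{I^j(F)\}_{j\ge p}$, so it is injective. Since $I^{p+1}(F')=0$, an anisotropic $(p+1)$-fold Pfister form over $F$ splits over $F'$. It therefore contains $\langle1,1\rangle$, and so is the product of $\langle1,1\rangle$ and a $p$-fold Pfister form \cite[VII.3, X.1]{Lam}. This proves surjectivity.
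\end{proof}

\section{Bott-inverted spheres}

Let $S$ be a $\Z[1/\ell]$-scheme. For a map $\tau\colon C\to C(r)$ in $\SH(S)$, we write $C[\tau^{-1}]$ for the colimit of $C\to C(r)\to C(2r)\to\cdots$.

\begin{definition}[{\cite[Definition 3.1]{BEO}}]\label{def:tau}
Let $M=\1/(\ell^n,\rho^m)$ with $1\le m,n\le\infty$. A map $\tau\colon M\to M(r)$ is a \emph{$\tau$-self map} if, for every field $k$ over $S$,
\[
(H\Z\wedge M_k)^\wedge_{\ell,\rho}\to(H\Z\wedge M_k[\tau^{-1}])^\wedge_{\ell,\rho}
\]
is an \'etale localization in $\SH(k)^\wedge_{\ell,\rho}$.
\end{definition}

It is convenient to have a variant without completions.

\begin{definition}
A \emph{Bott pair} over $S$ consists of a spectrum $C$ in the thick subcategory generated by the twists of $V$, and a map $\tau\colon C\to C(r)$, such that $H\Z\wedge C_k\to H\Z\wedge C_k[\tau^{-1}]$ is an \'etale localization in $\SH(k)$ for every field $k$ over $S$.
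\end{definition}

Bott pairs are stable under base change. The spectrum $C$ is dualizable, and both $C$ and $C[\tau^{-1}]$ are killed by a power of $\ell$.

\begin{example}\label{ex:pair}
If $\tau$ is a $\tau$-self map of $M$, then $(M\wedge V,\tau\wedge V)$ is a Bott pair. Indeed, smashing with $V$ turns completion maps into equivalences. So $M\wedge V$ lies in the required thick subcategory, and the condition on $\tau\wedge V$ follows from \eqref{eq:complete}.
\end{example}

\begin{lemma}\label{lem:tau-equiv}
If $(C,\tau)$ is a Bott pair, then the cofiber of $\tau$ is acyclic.
\end{lemma}
\begin{proof}
The cofiber is killed by a power of $\ell$. By rigidity we can check the claim on stalks, so we may assume that $S$ is the spectrum of an algebraically closed field. Then $\ell$-complete \'etale localization is a symmetric monoidal functor $R$ to $\ell$-complete spectra, which sends $H\Z/\ell$ to $H\F_\ell$. The invertible object $R(\1(1))$ has homology $\mu_\ell$ in degree $0$, so it is the unit. Hence $R(C)$ and $R(C(r))$ are equivalent finite $\ell$-power torsion spectra.

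By assumption $R(C)\to R(C[\tau^{-1}])$ is an isomorphism on mod $\ell$ homology. It factors through $R(\tau)$, so $R(\tau)$ is injective on mod $\ell$ homology, and then bijective by counting dimensions. Thus $R(\tau)$ is an equivalence.
\end{proof}

\section{Uniform connectivity}\label{sec:conn}

In this section and the next, $k$ is an infinite perfect field of exponential characteristic $e\ne\ell$, and $v=\vcd_\ell(k)$ is finite.

\begin{definition}
For $c\in\Z$, let $\cU_c\subset\SH(k)$ consist of the spectra $A$ such that $\Gamma(F,A(w))$ is $(c-t(F))$-connective for all $F$ and all $w\in\Z$.
\end{definition}

The category $\cU_c$ is closed under colimits, extensions, retracts and twists. We have $\Gm\wedge\cU_c=\cU_c[1]=\cU_{c+1}$, and $\bigcap_c\cU_c=0$ by (P1).

\begin{theorem}\label{thm:conn}
If $E\in\SH(k)$ is very effective, then $E\wedge V\in\cU_{-v-1}$.
\end{theorem}

Before the proof we record a consequence which is not needed later. For the fields considered here it gives the vanishing in \cite[Theorem 5.3(1)]{BEO}, one prime at a time, with an explicit bound.

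\begin{corollary}\label{cor:slice}
Let $E\in\SH(k)_{\ge0}$ satisfy $E[1/\ell]=0$. Then $f_q(E)/\rho^b\in\cU_{q-v-b-1}$ for all $q\in\Z$ and $b\ge1$.
\end{corollary}
\begin{proof}
By (P3) and the theorem, $f_q(E)\wedge V\in\cU_{q-v-1}$. The spectrum $f_q(E)/(\ell^a,\rho^b)$ is an iterated extension of the $f_q(E)\wedge V\wedge\Gmp{-i}$ with $0\le i<b$, so it lies in $\cU_{q-v-b}$. Since $f_q$ preserves colimits, we have $f_q(E)\simeq\colim_a(f_q(E)/\ell^a)[-1]$.
\end{proof}

The rest of the section proves Theorem~\ref{thm:conn}. The first lemma reduces the estimate for all layers of an Adams tower to the estimate for a single spectrum.

\begin{lemma}\label{lem:tensor}
Let $A\in\cU_c$, and suppose that $e$ acts invertibly on $A$. Then $A\wedge E\in\cU_c$ for every very effective $E$.
\end{lemma}
\begin{proof}
It suffices to show that $A\wedge Y_+\in\cU_c$ for $Y$ smooth and connected. We use induction on $d=\dim Y$.

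\emph{Step 1: the claim holds if $Y$ is projective.} By Atiyah duality \cite{Rio}, $Y_+$ is dual to the Thom spectrum of the negative of its tangent bundle. Thus $\Gamma(F,A(w)\wedge Y_+)$ is the cohomology of $Y_F$ with coefficients in $A(w)$, twisted by the tangent bundle. Filter it by codimension of support. By homotopy purity, the layers of this finite filtration are sums of spectra
\[
\Gamma(\kappa(y),A(w+i))[2i],\qquad y\in Y_F,\quad i=d-\operatorname{codim}(y)=\trdeg(\kappa(y)/F).
\]
Each of these has connectivity at least $c-(t(F)+i)+2i\ge c-t(F)$.

\emph{Step 2: if $U\subset Y$ is a dense open, the claims for $U$ and $Y$ are equivalent.} As $k$ is perfect, $Y\setminus U$ has a finite stratification by smooth connected subschemes $Z$ with trivial normal bundles. By purity, $Y/U$ is an iterated extension of the spectra $Z_+(i)[2i]$, where $i=\operatorname{codim}Z\ge1$. By induction $A\wedge(Y/U)\in\cU_{c+2}$. Now use the cofiber sequences $U_+\to Y_+\to Y/U$ and $(Y/U)[-1]\to U_+\to Y_+$.

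\emph{Step 3: the general case.} A projective variety over a perfect field has a smooth projective alteration which is generically \'etale of degree a power of $e$ \cite[Theorem 1.2.5]{Tem}. So there are a dense open $U\subset Y$ and a finite \'etale map $f\colon U'\to U$ of degree a power of $e$, with $U'$ dense open in a smooth projective variety. The claim holds for $U'$ by Steps 1 and 2. If $e=1$, then $U'=U$ and we are done by Step 2.

If $e>1$, consider the transfer composite $\1_U\to f_*\1\simeq f_\#\1\to\1_U$. At the generic point it is an element of $GW(k(U))$ of rank $\deg f$. In positive characteristic the elements of rank zero are nilpotent, so this element is a unit of $GW(k(U))[1/e]$. By continuity we may shrink $U$ so that the composite is an equivalence after inverting $e$. Then $A\wedge U_+$ is a retract of $A\wedge U'_+$, and Step 2 finishes the proof.
\end{proof}

Put $\tH=f_0\ul K^{MW}$, and let $N=\eta\ul K^{MW}$ be the kernel of $\ul K^{MW}\to\ul K^M$. The spectrum $H\Z$ is effective by (P4), and its truncation map $H\Z\to\ul K^M$ is an isomorphism on cohomology in weight zero. Hence $f_0\ul K^M\simeq H\Z$, and applying $f_0$ gives cofiber sequences
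\begin{equation}\label{eq:two}
J\to\1\to\tH,\qquad f_0N\to\tH\to H\Z.
\end{equation}
Here $J=f_0(\1_{\ge1})$ lies in $\SH(k)^\veff[1]$, by (P3).

Suppose that $\ell=2$. Then $N_j(F)=I^{j+1}(F)$, with $\eta$ acting as the inclusion and $\rho$ as multiplication by $-2$ \cite[Theorem 5.4]{GSZ}. So Lemma~\ref{lem:vcd}(2) shows that
\begin{equation}\label{eq:N}
\begin{gathered}
\Gamma(F,N/\rho\wedge\Gmp{j})\simeq\cof\bigl(I^j(F)\xrightarrow{-2}I^{j+1}(F)\bigr)\\
\text{is connective, and vanishes for } j>v+t(F).
\end{gathered}
\end{equation}

For $\ell=2$ the next lemma also follows from \cite[Theorem 17]{Bac17}, which is proved using hermitian $K$-theory; compare \cite[Proposition 2.3]{Bur}. We give a direct argument.

\begin{lemma}\label{lem:N}
If $\ell$ is odd, then $f_0N\wedge V=0$. If $\ell=2$, then $f_0N\wedge V\simeq N\wedge V$.
\end{lemma}
\begin{proof}
The endomorphism $2+\eta\rho$ is zero on $N$ by (P1), and hence on $f_0N$. So $\rho$ acts invertibly on $f_0N[1/2]$, which settles the case of odd $\ell$.

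Let $\ell=2$. It suffices to prove that $N/2$ is effective. Write $\ul k^M$ for the homotopy module of Milnor $K$-theory modulo $2$. By \S\ref{sec:vcd}, the surjection $\eta\colon\Gm\wedge\ul K^{MW}\to N$ induces an equivalence $\Gm\wedge\ul k^M\simeq N/\eta$. Again by \S\ref{sec:vcd}, $\ul k^M$ is the cofiber of the map $H\Z/2(-1)\to H\Z/2$ given by the generator of $H^0(k,\Z/2(1))$. Thus $N/\eta$ is the cofiber of a map $H\Z/2[1]\to\Gm\wedge H\Z/2$, and so it is effective.

Fix $F$ and put $\Phi_j(A)=|\Gamma(\hat\Delta^\bullet_F,A\wedge\Gmp{j})|$. By (P4), $\eta\colon\Phi_{j+1}(N)\to\Phi_j(N)$ is an equivalence for $j\ge1$. Consequently
\[
\Phi_j(N/\rho)=\cof\bigl(\rho\colon\Phi_{j-1}(N)\to\Phi_j(N)\bigr)
\]
is independent of $j\ge2$. On the other hand, by (P2) and \eqref{eq:N}, the spectrum $\Gamma(\hat\Delta^p_F,N/\rho\wedge\Gmp{j})$ is connective, and it vanishes for $p<j-v-t(F)$. So $\Phi_j(N/\rho)$ is $(j-v-t(F))$-connective. Letting $j$ grow, we find that $\Phi_j(N/\rho)=0$ for all $j\ge2$.

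It follows that $-2=\eta\rho$ is invertible on $\Phi_j(N)$ for $j\ge1$. That is, $\Phi_j(N/2)=0$ for $j\ge1$, and $N/2$ is effective by (P4).
\end{proof}

\begin{lemma}\label{lem:H}
We have $\tH\wedge V\in\cU_{-v-1}$.
\end{lemma}
\begin{proof}
We treat the outer terms of the second sequence in \eqref{eq:two}. Put $d=v+t(F)$. For $p>d$ the map
\[
\rho\colon H^p(F,\Z/\ell(w-1))\to H^{p+1}(F,\Z/\ell(w))
\]
is bijective. Indeed, both sides vanish if $p\ge w$; otherwise both are \'etale cohomology groups and Lemma~\ref{lem:vcd}(1) applies. Hence $\Gamma(F,H\Z\wedge V(w))$ is $(-d-1)$-connective, and $H\Z\wedge V\in\cU_{-v-1}$.

If $\ell=2$, then by \eqref{eq:N} the spectrum $\Gamma(F,(N/\rho)(w))$ is $(-w)$-connective and vanishes for $w>d$. So $N/\rho\in\cU_{-v}$, and hence $N\wedge V\in\cU_{-v}$. By Lemma~\ref{lem:N} we get $f_0N\wedge V\in\cU_{-v}$ for every $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
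By \eqref{eq:two}, the cofiber of $J^{\wedge(s+1)}\wedge E\wedge V\to J^{\wedge s}\wedge E\wedge V$ is $(\tH\wedge V)\wedge(J^{\wedge s}\wedge E)$. It lies in $\cU_{-v-1}$ by Lemmas~\ref{lem:H} and~\ref{lem:tensor}. So for $p<-v-1-t(F)$ and all $s\ge0$ the map
\[
\pi_p\Gamma(F,J^{\wedge s}\wedge E\wedge V(w))\to\pi_p\Gamma(F,E\wedge V(w))
\]
is surjective. Since $J^{\wedge s}\wedge E\wedge V\in\SH(k)_{\ge s}$, its source vanishes for $s>p+w$, by (P1).
\end{proof}

\section{Hypercovers over fields}

We keep the assumptions on $k$. Let $U_\bullet\to\Spec k$ be an \'etale hypercover by affine schemes, so that each $U_i$ is finite \'etale over $k$. Let $K=\cof(|U_{\bullet+}|\to\1)$; this spectrum is very effective.

\begin{lemma}\label{lem:galois}
We have $L_\et(H\Z\wedge V)\wedge K=0$.
\end{lemma}
\begin{proof}
Write $K=\colim_sK_s$, where $K_s$ is formed from the $s$-skeleton of $U_\bullet$. The simplicial set $U_\bullet(\bar k)$ is contractible. So the reduced mod $\ell$ homology of its $s$-skeleton is a Galois module $P_s$ concentrated in degree $s$.

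The spectrum $K_s$ is built from finitely many finite \'etale schemes, so it is dualizable. Thus $L_\et(H\Z/\ell)\wedge K_s$ is \'etale local, and under rigidity it corresponds to $P_s[s+1]$. It follows that $\Gamma(F,L_\et(H\Z\wedge V)\wedge K_s(w))$ is the cofiber of
\[
(-1)\colon R\Gamma_\et(F,P_s\otimes\mu_\ell^{\otimes(w-1)})[s]\to R\Gamma_\et(F,P_s\otimes\mu_\ell^{\otimes w})[s+1].
\]
By Lemma~\ref{lem:vcd}(1) this cofiber is $(s-v-t(F))$-connective. Hence $L_\et(H\Z\wedge V)\wedge K_s\in\cU_{s-v}$, and the colimit over $s$ lies in $\bigcap_c\cU_c=0$.
\end{proof}

\begin{proposition}\label{prop:field}
If $(C,\tau)$ is a Bott pair over $k$, then $C[\tau^{-1}]\wedge K=0$.
\end{proposition}
\begin{proof}
Put $T=C[\tau^{-1}]$. The spectrum $H\Z\wedge T\simeq L_\et(H\Z\wedge C)$ lies in the thick subcategory generated by the twists of $L_\et(H\Z\wedge V)$. So $H\Z\wedge T\wedge K=0$ by Lemma~\ref{lem:galois}. The cofiber sequence in (P4) now gives
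\[
T\wedge K\simeq T\wedge K\wedge(f_1\1)^{\wedge s}\qquad\text{for all }s\ge0.
\]
By Theorem~\ref{thm:conn} we have $V\in\cU_{-v-1}$, so $C\in\cU_c$ for some $c$. As $T$ is a colimit of twists of $C$, also $T\in\cU_c$. By (P3), $K\wedge(f_1\1)^{\wedge s}\in\Gmp{s}\wedge\SH(k)^\veff$. Lemma~\ref{lem:tensor} therefore shows that $T\wedge K\in\cU_{c+s}$ for every $s$, whence $T\wedge K=0$.
\end{proof}

\section{Main result}\label{sec:main}

We first prove the theorem for Bott pairs, where no completion is involved.

\begin{theorem}\label{thm:main}
Let $S$ be a $\Z[1/\ell]$-scheme, locally of finite Krull dimension, each of whose residue fields has finite $\vcd_\ell$. Let $(C,\tau)$ be a Bott pair over $S$. Then $E\wedge C\to E\wedge C[\tau^{-1}]$ is an \'etale localization for all $E\in\SH(S)$.
\end{theorem}
\begin{proof}
Put $T=C[\tau^{-1}]$. We claim that $K\wedge T=0$ for every acyclic $K$. We may take $K$ as in \eqref{eq:K}, with $X$ and the $U_i$ affine. Let $p\colon X\to S$ be the structure map. Then $K=p_\#K'$ for $K'=\cof(|U_{\bullet+}|\to\1)\in\SH(X)$, and $K\wedge T\simeq p_\#(K'\wedge p^*T)$. The scheme $X$ has finite dimension. The fields $k_x$ of Lemma~\ref{lem:points} are infinite and perfect, and they have finite $\vcd_\ell$ because they have finite transcendence degree over residue fields of $S$. By Proposition~\ref{prop:field}, $K'\wedge p^*T$ vanishes over each $k_x$. So it is zero, which proves the claim.

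Now consider the commutative square
\[
\begin{CD}
E\wedge C @>>> E\wedge T\\
@VVV @VVV\\
L_\et E\wedge C @>>> L_\et E\wedge T.
\end{CD}
\]
The left map is an \'etale localization, since $C$ is dualizable. The right map is an equivalence by the claim. Finally, $L_\et E\wedge\tau$ is a map between \'etale local spectra whose cofiber is acyclic by Lemma~\ref{lem:tau-equiv}. It is therefore an equivalence, and so is the bottom map. Hence the top map is an \'etale localization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-intro}]
Put $M=\1/(\ell^n,\rho^m)$. By \eqref{eq:complete} we may smash the map in question with $V$. This removes the completions and leaves
\[
E\wedge(M\wedge V)\to E\wedge(M\wedge V)[(\tau\wedge V)^{-1}],
\]
which is an \'etale localization by Example~\ref{ex:pair} and Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
If $n<\infty$, then the map in Theorem~\ref{thm:main-intro} is an \'etale localization in $\SH(S)$ as well. Indeed, let $Z$ be the \'etale localization of its cofiber. Then $Z$ is killed by a power of $\ell$ and $Z\wedge V=0$, so $\rho$ acts invertibly on $Z$. Since $\rho$ is nilpotent over algebraically closed fields, the stalks of $Z$ vanish, and $Z=0$ by rigidity.
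\end{remark}

\end{document}
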